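# The complexity of Weisfeiler–Leman identification: coNP-hardness and a dichotomy at colour multiplicity eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $k\ge2$, deciding whether the $k$-dimensional Weisfeiler–Leman algorithm identifies a given graph is coNP-hard. It is even NP-hard to distinguish Weisfeiler–Leman dimension at most 2 from dimension greater than $n^{1/2-\varepsilon}$. It follows that separability of coherent configurations is coNP-hard. For every fixed $k\ge3$ we find the exact threshold: identification is in P for colour multiplicity at most 7, and coNP-complete for every fixed multiplicity from 8 on.

## 1. Introduction

The $k$-dimensional Weisfeiler–Leman algorithm ($k$-WL) *identifies* a graph $G$ if it distinguishes $G$ from every non-isomorphic graph. Equivalently, $G$ is definable in the $(k+1)$-variable counting logic $C^{k+1}$. The least such $k$ is the *WL dimension* $\dim G$.

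Let $\mathrm{ID}_k$ be the problem of deciding whether $\dim G\le k$. Let $\mathrm{ID}_k(m)$ be its restriction to coloured graphs of *multiplicity* at most $m$, meaning that at most $m$ vertices share a colour.

### Previous results

- $\mathrm{ID}_1$ is in P [AKRV, KSS].
- Every graph of multiplicity at most 3 has dimension at most 2 [IL].
- Fuhlbrück, Köbler and Verbitsky [FKV] proved that $\mathrm{ID}_2(4)$ is in P, and their journal version covers multiplicity 5. They observed that $\mathrm{ID}_2(m)$ is in coNP and asked whether it is in P for every fixed $m$.
- Lichter, Raßmann and Schweitzer [LRS] proved that $\mathrm{ID}_k(5)$ is in P for every fixed $k$. They also treated bounded abelian colour classes and proved that $\mathrm{ID}_k(4)$ is P-hard. When $k$ is part of the input, the problem is NP-hard ([LRS]; see also [Sep]).

For fixed $k$, P-hardness was the strongest known lower bound, even on arbitrary graphs. As [LRS] put it, "there is no apparent reason why the identification problem should not be polynomial-time decidable."

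### New results

**Theorem 1.** The following hold for uncoloured simple graphs, and also for vertex-coloured simple graphs of multiplicity at most 64. Here $n$ is the number of vertices.

1. For every fixed $k\ge2$, $\mathrm{ID}_k$ is coNP-hard. Under the Exponential Time Hypothesis it has no $2^{o(n)}$-time algorithm.
2. For every $0<\varepsilon<1/2$, it is NP-hard to distinguish $\dim G\le2$ from $\dim G>n^{1/2-\varepsilon}$.

**Theorem 2.** For every fixed $k\ge3$, $\mathrm{ID}_k(m)$ is in P if $m\le7$ and coNP-complete if $m\ge8$. The problem $\mathrm{ID}_2(m)$ is in P if $m\le7$ and coNP-complete if $m\ge64$.

Thus the question of [FKV] has a negative answer unless P = NP.

By [FKV, Theorem 2.5], 2-WL identifies a coloured graph if and only if its coherent closure is separable. This gives the following consequence.

**Corollary 3.** Deciding whether a coherent configuration is separable is coNP-hard. It is coNP-complete for fibers of size at most 64, and in P for fibers of size at most 7.

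The polynomial-time algorithms rest on a structure theorem.

**Theorem 4.** Let $f:\mathcal C\to\mathcal C'$ be an algebraic isomorphism of coherent configurations whose fibers have at most 7 points. Then there is a combinatorial isomorphism $\varphi:\mathcal C\to\mathcal C'$ with $\varphi(X)=f(X)$ for every fiber $X$.

The isomorphism $\varphi$ need not induce $f$.

### Method and credit

The Cai–Fürer–Immerman construction [CFI] produces "twists" of a graph that WL cannot see. We give a gadget that imposes a nonlinear condition on two twists: either one alone remains invisible, but WL detects their simultaneous presence. It is built from 8-cycles, whose symmetries do not commute. Behind it is the classical fact that the obstruction to lifting from $\mathbb Z_2^2$ to the dihedral group of order 8 is a cup product.

Rigid linear systems come from the multipede constructions [GS, NS]. The passage from expansion to local consistency is standard [BW]. Interspaces between fibers of size at most 7 were analysed by Schneider and Schweitzer [SS] for a different purpose. Lemma 11 overlaps with their analysis, and we prove it directly. Section 6 follows the strategy of [FKV, LRS], with Theorem 4 as the new input.

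## 2. Preliminaries

A *coloured graph* is a finite set $\Omega$ with a colouring of $\Omega^2$ in which loops and non-loops get different colours. This includes vertex-coloured simple graphs. Isomorphisms preserve colours.

For $k\ge2$, $k$-WL first colours each $x\in\Omega^k$ by its atomic type. It then repeatedly appends to the colour $\chi(x)$ the multiset
$$\{\!\{(\chi(x[1\to y]),\dots,\chi(x[k\to y])):y\in\Omega\}\!\},$$
where $x[i\to y]$ is $x$ with its $i$-th entry replaced by $y$. We write $G\equiv_kH$ if the two graphs have the same multiset of colours in every round.

**Fact A** [CFI, Hel]. Two $k$-tuples, possibly in different graphs, have the same colours in all rounds if and only if they satisfy the same $C^{k+1}$-formulas. Moreover, the following are equivalent:

- $G\equiv_kH$;
- $G$ and $H$ satisfy the same $C^{k+1}$-sentences;
- Duplicator wins the bijective game with $k+1$ pairs of pebbles.

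In each round of that game, Spoiler picks up a pair of pebbles, Duplicator names a bijection $\pi$ between the vertex sets, and Spoiler places the pair on some $(x,\pi(x))$. The pebbled pairs must always form a partial isomorphism.

If $G\equiv_kH$, every $C^{k+1}$-formula is satisfied by equally many tuples in both graphs. The binary relations definable in $C^3$ are closed under Boolean operations, transposition and composition.

**Fact B** [FHL]. For graphs of bounded multiplicity, one can test isomorphism and compute generators of the automorphism group in polynomial time. The same holds for relational structures of bounded arity and bounded multiplicity, by representing tuples as new vertices.

In particular $\mathrm{ID}_k(m)$ is in coNP: a graph $H$ with $H\equiv_kG$ and $H\not\cong G$ certifies a no-instance.

**Fact C** (lossless expanders [CRVW]). There are constants $d\ge2$ and $\gamma>0$ with the following property. For every sufficiently large power of two $N$, one can construct in time $N^{O(1)}$ a bipartite multigraph with $8N$ left vertices, $N$ right vertices and left degree $d$, in which every left set $I$ with $|I|\le\gamma N$ has at least $\frac34d|I|$ neighbours.

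## 3. A rigid, locally solvable linear system

Write $\mathbb F=\mathbb F_2$. For a family $E$ of 3-element subsets of a set $V$, let $\delta$ be the $E\times V$ incidence matrix. Thus $(\delta\alpha)_e=\sum_{v\in e}\alpha_v$.

**Lemma 5.** Given $\omega\ge1$, one can construct in time $\omega^{O(1)}$ such a pair $(V,E)$, with $|V|<|E|=O(\omega)$ and $\delta$ injective, that has the following property. For every $\sigma\in\mathbb F^E$ there are nonempty sets $\mathcal F_U\subseteq\mathbb F^U$, indexed by the sets $U\subseteq V$ with $|U|\le\omega$, such that:

- (a) every $\alpha\in\mathcal F_U$ satisfies $\sum_{v\in e}\alpha_v=\sigma_e$ for all $e\subseteq U$;
- (b) if $U\subseteq U'$, restriction maps $\mathcal F_{U'}$ onto $\mathcal F_U$.

*Proof.* Put $D=4d+1$, and apply Fact C with $N=O(\omega)$ such that $\gamma N\ge2D^2\omega$. For a left set $I$ with $|I|\le\gamma N$, at least $d|I|/2\ge|I|$ right vertices receive exactly one edge from $I$.

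Take the biadjacency matrix modulo 2 and repeat each column four times. In the resulting $8N\times4N$ matrix, the sum of any such set $I$ of rows has weight at least $4|I|$.

Now reset the diagonal entries of the top square block, one after another, so that all leading principal minors equal 1. This is possible because each minor is an affine function of its last diagonal entry, with the preceding minor as coefficient. At most one entry per row changes. The new matrix is injective, its rows have weight between 3 and $D$, and any set $I$ of at most $\gamma N$ rows has a sum of weight at least $3|I|$.

Replace each row with support $\{x_1,\dots,x_l\}$ by the chain of triples
$$\{x_1,x_2,y_1\},\ \{y_1,x_3,y_2\},\ \dots,\ \{y_{l-3},x_{l-1},x_l\},$$
where the $y_i$ are new variables. For $l=3$, keep the single triple. This defines $(V,E)$. The triples of a chain sum to the original row, and the $x_i$ determine the $y_i$. Hence $\delta$ is injective. Also $|E|-|V|=4N$.

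For $I\subseteq E$, let $\partial I\in\mathbb F^V$ be the sum of the triples in $I$, and let $h$ be its weight. Suppose $|I|\le\gamma N$. Let $I$ contain $n_1$ chains completely and meet $n_2$ further chains. Each partly included chain leaves a new variable uncancelled, so $h\ge n_2$. Also $h\ge3n_1-Dn_2$. Therefore
$$|I|\le D(n_1+n_2)\le D^2h.\tag{1}$$

For $|U|\le\omega$, let $L_U$ consist of all $I\subseteq E$ such that $|I|\le D^2\omega$ and $\partial I$ is supported in $U$. The symmetric difference of two members has size at most $\gamma N$, so it lies in $L_U$ by (1). Thus $L_U$ is a vector space. By (1) again, $\partial$ is injective on it. Hence the linear system
$$\langle\partial I,\alpha\rangle=\sum_{e\in I}\sigma_e\qquad(I\in L_U)$$
on $\mathbb F^U$ is consistent. Let $\mathcal F_U$ be its solution set.

Singletons $I$ give (a). The system for $U'$ is closed under sums, and its equations supported in $U$ are exactly the equations for $U$. This gives (b). ∎

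## 4. The reduction

We reduce from Positive 1-in-3-SAT, which is NP-complete [Sch]. An instance $\Phi$ is a family of 3-element subsets of $\{1,\dots,r\}$, called *clauses*, whose union is $\{1,\dots,r\}$. A *solution* is a set $T\subseteq\{1,\dots,r\}$ meeting every clause exactly once.

A *conflict* is a pair $i<j$ contained in a clause. For a clause $c$, put $c^+=c\cup\{0\}$. Fix $K\ge3$, and take $(V,E)$ from Lemma 5 with $\omega=8(K+1)$.

### 4.1 The graphs

A *standard graph* has the colour classes and undirected edges listed below. The indices range over $v,w\in V$ and $e,f\in E$. The classes $A^i$ exist for every $i\in\{0,\dots,r\}$, and the classes $S^c$ for every clause $c$. Each conflict $i<j$ has its own classes $P,Q$ and its own parameters $s,t,\lambda,\mu$; we omit the conflict from this notation. All coordinates and parameters lie in $\mathbb F$.

| Class | Vertices | The vertex is joined to |
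|---|---|---|
| $A^i_v$ | $a$ | |
| $A^i_e$ | $(a_v)_{v\in e}$ with $\sum a_v=\sigma^i_e$ | each $a_v\in A^i_v$ |
| $S^c_v$ | $(a_i)_{i\in c^+}$ with $\sum a_i=\eta^c_v$ | each $a_i\in A^i_v$ |
| $Q_{vw}$ | $(a,q)$ | $a\in A^i_v$ |
| $P_{vw}$ | $(b,p)$ | $b\in A^j_w$, and each $(a,q)\in Q_{vw}$ with $p+q=ab$ |
| $P_{ew}$ | $(b,(p_v)_{v\in e})$ with $\sum p_v=s_{ew}b+\lambda_{ew}$ | each $(b,p_v)\in P_{vw}$ |
| $Q_{vf}$ | $(a,(q_w)_{w\in f})$ with $\sum q_w=t_{vf}a+\mu_{vf}$ | each $(a,q_w)\in Q_{vw}$ |

Every class has at most 8 vertices. **Let $G$ be the standard graph with all parameters zero.**

Fix a set $\Sigma$ of representatives of the nonzero cosets in $W=\mathbb F^E/\operatorname{im}\delta$. It is nonempty because $|E|>|V|$. For a solution $T$ and $\sigma\in\Sigma$, let $G_{T,\sigma}$ be the standard graph with
$$\sigma^i=\begin{cases}\sigma&i\in T\cup\{0\},\\0&\text{otherwise,}\end{cases}\qquad s_{ew}=\sigma^i_e,\quad t_{vf}=\sigma^j_f,\quad\eta=\lambda=\mu=0.$$

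A *test* consists of three classes $Y_1,Y_2,Y_3$, a list of classes $Z_l$, and a compatibility relation between each $Y_h$ and each $Z_l$. Its *value* is the number of ways to choose all $y_h\in Y_h$ and $z_l\in Z_l$ so that every pair $(y_h,z_l)$ is compatible. We use the following tests.

- **(T1)** For a clause $c$ and $e\in E$: the $Y$'s are the classes $S^c_v$ with $v\in e$, and the $Z$'s are the classes $A^i_e$ with $i\in c^+$. Compatible means having the same neighbour in $A^i_v$.
- **(T2)** For a conflict, $e\in E$ and $w\in V$: $Y_1=A^i_e$, $Y_2=Y_3=P_{ew}$, and the $Z$'s are the classes $Q_{vw}$ with $v\in e$. A vertex $z\in Q_{vw}$ is compatible with $y_1$ if they have the same neighbour in $A^i_v$. It is compatible with $y_2$ or $y_3$ if they have a common neighbour in $P_{vw}$.
- **(T2′)** The mirror image of (T2), with $Y_1=A^j_f$, $Y_2=Y_3=Q_{vf}$, and the classes $P_{vw}$ with $w\in f$ as the $Z$'s.
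- **(T3)** For a conflict and $e,f\in E$: the $Y$'s are the classes $P_{ew}$ with $w\in f$, and the $Z$'s are the classes $Q_{vf}$ with $v\in e$. Compatible means that their respective neighbours in $P_{vw}$ and $Q_{vw}$ are adjacent.

In every test $Y_1\ne Y_2$. For a standard graph $H$, obtain $H^+$ by adding, for each test, a new colour class $Y_1\times Y_2$ and joining each pair to its two entries. Then $H^+$ has multiplicity at most 64.

The graphs $G$ and $G^+$ have $O(|\Phi|K^2)$ vertices and are computable in time polynomial in $|\Phi|$ and $K$.

**Proposition 6.** For $3\le k\le K$, the graphs $\equiv_k$-equivalent to $G$ are, up to isomorphism, exactly $G$ and the graphs $G_{T,\sigma}$. These graphs are pairwise non-isomorphic. The same holds for $G^+$ and the graphs $G_{T,\sigma}^+$ when $2\le k\le K$.

### 4.2 Every equivalent graph is on the list

**Lemma 7.** Every graph $H\equiv_2G$ is isomorphic to a standard graph with all $\sigma^i\in\Sigma\cup\{0\}$. Every graph $\equiv_2$-equivalent to $G^+$ is isomorphic to $H^+$ for such a standard graph $H$.

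*Proof.* The following properties are expressible in $C^3$, so they pass from $G$ to $H$:

- being simple, the class sizes, and the absence of edges within or between given classes;
- that the edges from one class to another define a map;
- the preimage sizes of composites of such maps, and the equality of two composites;
- that a given list of such maps is jointly injective.

We also use the fact that a subset of $\mathbb F^l$ of size $2^{l-1}$, no two of whose elements differ in exactly one position, is a parity class. Indeed, it is an independent set of half the vertices in a connected regular bipartite graph.

*The classes $A$ and $S$.* Label each $A^i_v$ by $\mathbb F$. Any two of the three maps out of $A^i_e$ are jointly injective. So $A^i_e$ is identified with a parity class, which defines $\sigma^i_e$. Relabelling the classes $A^i_v$ changes $\sigma^i$ by an arbitrary element of $\operatorname{im}\delta$. We may therefore assume $\sigma^i\in\Sigma\cup\{0\}$. Similarly, any three of the four maps out of $S^c_v$ are jointly injective, which defines $\eta^c_v$.

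*The classes $P_{vw}$ and $Q_{vw}$.* Label them by pairs $(b,p)$ and $(a,q)$, where the first coordinate is the neighbour in $A^j_w$ or $A^i_v$. Each vertex of $P_{vw}$ has exactly one neighbour in $Q_{vw}$ over each $a\in A^i_v$, and vice versa. This holds in $G$ and is expressible in $C^3$. So adjacency has the form $p+q=g(a,b)$ for some function $g$.

Write $g(a,b)=\epsilon ab+g_1(a)+g_2(b)$, and absorb $g_1$ and $g_2$ into the labels $q$ and $p$. In $G$, and hence in $H$, no two vertices of $P_{vw}$ have the same neighbours in $Q_{vw}$. Thus $\epsilon=1$.

*The classes $P_{ew}$ and $Q_{vf}$.* The three composite maps $P_{ew}\to P_{vw}\to A^j_w$ agree and are four-to-one. Any two of the maps $P_{ew}\to P_{vw}$ are jointly injective. For each $b$, the triples $(p_v)$ therefore form a parity class. Its parity is a function of $b\in\mathbb F$, so it has the form $s_{ew}b+\lambda_{ew}$. The classes $Q_{vf}$ are symmetric.

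Finally, take a graph equivalent to $G^+$. Deleting the added classes leaves a graph equivalent to $G$. Each added class has the right size and maps injectively to $Y_1\times Y_2$, so it is a copy of that product. ∎

**Lemma 8.** Let $H$ be standard, with $H\equiv_3G$ or $H^+\equiv_2G^+$. Regard $\lambda$ as an $E\times V$ matrix and $\mu$ as a $V\times E$ matrix. Then, for every clause $c$ and every conflict $i<j$,
$$\sum_{l\in c^+}\sigma^l=\delta\eta^c,\tag{2}$$
$$s_{ew}=\sigma^i_e,\qquad t_{vf}=\sigma^j_f,\tag{3}$$
$$\sigma^i(\sigma^j)^{\mathsf T}=\lambda\delta^{\mathsf T}+\delta\mu.\tag{4}$$

*Proof.* We first show that each test has the same value in $G$ and $H$. The value is
$$\sum_{y_1,y_2,y_3}\ \prod_l n_l(y_1,y_2,y_3),$$
where $n_l$ counts the $z\in Z_l$ compatible with all three $y_h$. All compatibility relations are $C^3$-definable. Hence prescribing the numbers $n_l$ is a $C^4$-condition on $(y_1,y_2,y_3)$. In the enlarged graphs it is a $C^3$-condition on the two vertices $(y_1,y_2)\in Y_1\times Y_2$ and $y_3$. Under either hypothesis the values agree.

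**(T1).** A compatible choice is a $3\times4$ matrix with row sums $\eta^c_v$ and column sums $\sigma^l_e$. One exists in $G$, hence one exists in $H$. Summing its entries in two ways gives (2).

**(T2).** Choose $(a_v)\in A^i_e$ in 4 ways and the coordinates $(q_v)$ in 8 ways. A compatible vertex of $P_{ew}$ has $p_v=q_v+a_vb$. Such vertices correspond to the solutions $b$ of
$$\sum_{v\in e}q_v+\lambda_{ew}=(s_{ew}+\sigma^i_e)\,b.$$
The value is $4\cdot4\cdot2^2=64$ if $s_{ew}=\sigma^i_e$, and $4\cdot8\cdot1=32$ otherwise. In $G$ it is 64. Together with (T2′), this gives (3).

**(T3).** Choose $(a_v)_{v\in e}$ and $(b_w)_{w\in f}$, with sums $\bar a$ and $\bar b$. Compatibility means $q_{vw}=p_{vw}+a_vb_w$. It remains to choose a $3\times3$ matrix $(p_{vw})$ with
$$\sum_vp_{vw}=\sigma^i_eb_w+\lambda_{ew},\qquad\sum_wp_{vw}=a_v(\bar b+\sigma^j_f)+\mu_{vf}.$$
There are 16 such matrices if the two prescribed totals agree, and none otherwise. The totals agree exactly when
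$$(\bar a+\sigma^i_e)(\bar b+\sigma^j_f)=\kappa,\qquad\text{where }\ \kappa=\sigma^i_e\sigma^j_f+\sum_{w\in f}\lambda_{ew}+\sum_{v\in e}\mu_{vf}.$$
This equation has three solutions $(\bar a,\bar b)$ if $\kappa=0$ and one if $\kappa=1$. The value of the test is accordingly 768 or 256. In $G$ it is 768, so $\kappa=0$. This is entry $(e,f)$ of (4). ∎

**Lemma 9.** A standard graph $H$ satisfying (2)–(4), with all $\sigma^i\in\Sigma\cup\{0\}$, is isomorphic to $G$ or to some $G_{T,\sigma}$.

*Proof.* Suppose $\sigma^i$ and $\sigma^j$ are both nonzero for a conflict $i<j$. Neither lies in $\operatorname{im}\delta$. So there are vectors $u,u'$ with
$$u^{\mathsf T}\delta=u'^{\mathsf T}\delta=0,\qquad u^{\mathsf T}\sigma^i=u'^{\mathsf T}\sigma^j=1.$$
Multiplying (4) by $u^{\mathsf T}$ on the left and by $u'$ on the right gives $1=0$.

Thus each clause contains at most one $i$ with $\sigma^i\ne0$. By (2), the sum of its three vectors equals $\sigma^0$ in $W$. If $\sigma^0=0$, all $\sigma^i$ vanish. Otherwise $T=\{i\ge1:\sigma^i\ne0\}$ is a solution, and $\sigma^i=\sigma^0$ for all $i\in T$.

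In both cases the left sides of (2) and (4) vanish. Since $\delta$ is injective, $\eta^c=0$. For each conflict we have $\lambda\delta^{\mathsf T}=\delta\mu$. Let $L\delta=I$ and put $z=L\lambda$. Then
$$\mu=L\delta\mu=z\delta^{\mathsf T},\qquad\lambda=\lambda\delta^{\mathsf T}L^{\mathsf T}=\delta\mu L^{\mathsf T}=\delta z.$$
Add $z_{vw}$ to the second coordinates in both $P_{vw}$ and $Q_{vw}$, and relabel the classes $P_{ew}$ and $Q_{vf}$ accordingly. This preserves the relation $p+q=ab$. It adds $\delta z$ to $\lambda$ and $z\delta^{\mathsf T}$ to $\mu$, so both become zero. ∎

### 4.3 Every graph on the list is equivalent

**Lemma 10.** $G^+\equiv_KG^+_{T,\sigma}$ and $G\equiv_KG_{T,\sigma}$.

*Proof.* The *support* of a class is the set of elements of $V$ occurring in its index. For example, $P_{ew}$ has support $e\cup\{w\}$. The support of an added class is the union of the supports of its two factors. Every support has at most 8 elements.

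Take the sets $\mathcal F_U$ for $\sigma$ from Lemma 5, and let $\alpha\in\mathcal F_U$. Put $\alpha^i=\alpha$ for $i\in T\cup\{0\}$, and $\alpha^i=0$ otherwise. Then $\sum_{v\in e}\alpha^i_v=\sigma^i_e$ whenever $e\subseteq U$. At most one member of a conflict $i<j$ lies in $T$, so
$$\alpha^i_v\alpha^j_w=\sigma^i_e\alpha^j_w=\alpha^i_v\sigma^j_f=0.\tag{5}$$

On the classes supported in $U$, define a map $\varphi_\alpha$ from $G^+$ to $G^+_{T,\sigma}$ by
$$\begin{aligned}
A^i_v:&\quad a\mapsto a+\alpha^i_v,\\
Q_{vw}:&\quad(a,q)\mapsto(a+\alpha^i_v,\ q+a\alpha^j_w),\\
P_{vw}:&\quad(b,p)\mapsto(b+\alpha^j_w,\ p+\alpha^i_vb).
\end{aligned}$$
A vertex of any other class is a tuple of the vertices to which its definition joins it. Map it entrywise. The images lie in the required classes:

- On $A^i_e$, the sum changes from 0 to $\sigma^i_e$.
- On $S^c_v$, exactly two entries are shifted by $\alpha_v$.
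- On $P_{ew}$, the new sum is $\sigma^i_eb$, which equals $\sigma^i_e(b+\alpha^j_w)$ by (5). The class $Q_{vf}$ is symmetric.
- The added classes are full products.

By (5), the quantity $p+q+ab$ is unchanged. Thus $\varphi_\alpha$ is an isomorphism between the subgraphs induced by the classes supported in $U$. Its action on a class depends only on the restriction of $\alpha$ to the support of that class.

Duplicator maintains some $\alpha\in\mathcal F_U$, where $U$ is the union of the supports of the pebbled classes, such that all pebbled pairs agree with $\varphi_\alpha$. When a pair is picked up, she restricts $\alpha$. For each class $Y$, she uses Lemma 5(b) to extend $\alpha$ to an assignment $\alpha_Y$ that also covers the support of $Y$. This involves at most $8(K+1)=\omega$ variables. She plays the bijection that equals $\varphi_{\alpha_Y}$ on each $Y$. If Spoiler pebbles a vertex of $Y$, she continues with $\alpha_Y$. The same strategy works without the added classes. ∎

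*Proof of Proposition 6.* Lemmas 7–10 determine the two equivalence classes. An isomorphism between standard graphs acts on each $A^i_v$ by a translation, so it changes $\sigma^i$ by an element of $\operatorname{im}\delta$. Hence the cosets of the $\sigma^i$ are isomorphism invariants, and they distinguish the listed graphs. An isomorphism between enlarged graphs restricts to one between the standard graphs. ∎

### 4.4 Proof of the hardness statements

Proposition 6 gives the following alternative.

- If $\Phi$ has no solution, then $\dim G\le3$ and $\dim G^+\le2$.
- If $\Phi$ has a solution, then $\dim G>K$ and $\dim G^+>K$.

For fixed $k$, take $K=\max(k,3)$. This proves coNP-hardness for $k\ge3$ at multiplicity 8, and for $k\ge2$ at multiplicity 64. Here $n=O(|\Phi|)$. The usual gadget reduction from 3-SAT to Positive 1-in-3-SAT also has linear size. The sparsification lemma [IPZ] therefore gives the bound under the Exponential Time Hypothesis.

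For the gap, take $K=\max(3,|\Phi|^{\lceil1/\varepsilon\rceil})$. Then $n=O(K^{2+\varepsilon})$. Since $(2+\varepsilon)(\frac12-\varepsilon)<1$, we have $K\ge n^{1/2-\varepsilon}$ for all large instances.

It remains to remove the colours. Let $X$ be a vertex-coloured graph without isolated vertices, with nonempty colour classes $1,\dots,l$. Add a path $c_0c_1\cdots c_l$, and join $c_i$ to all vertices of colour $i$. Add a vertex $u$ adjacent to all $c_i$, and a leaf adjacent to $u$. Forget the colours and call the result $X^\circ$. It has $O(|X|)$ vertices.

The leaf is the only vertex of degree 1, and $c_0$ is the only neighbour of $u$ of degree 2. Walking along the path shows that each new vertex, and hence each old colour class, is $C^3$-definable. So every graph $\equiv_2$-equivalent to $X^\circ$ has the form $Y^\circ$. For $k\ge2$ we have $Y^\circ\equiv_kX^\circ$ if and only if $Y\equiv_kX$, and likewise for isomorphism. Taking $X=G^+$ completes the proof of Theorem 1. ∎

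## 5. Coherent configurations with fibers of size at most seven

### 5.1 Background

We use standard notions from [CP]. A *coherent configuration* $\mathcal C$ is a partition of $\Omega^2$ into *basic relations*. It is closed under transposition, the diagonal is a union of basic relations, and the span of their adjacency matrices is closed under multiplication. The stable partition of 2-WL is an example.

The diagonal basic relations partition $\Omega$ into *fibers*. The basic relations inside $X\times Y$, for fibers $X,Y$, form a partition $\mathcal C[X,Y]$. The *cell* $\mathcal C[X]=\mathcal C[X,X]$ is a *scheme*, that is, a configuration with one fiber.

A *relation* will always mean a union of basic relations. Relations are closed under Boolean operations, transposition and composition. A relation inside $X\times Y$ is a biregular bipartite graph. In particular, if it is an equivalence relation on $X$, its classes have equal size.

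An *algebraic isomorphism* is a bijection between basic relations that preserves the structure constants of multiplication. It preserves the operations above, fiber sizes and valencies. A *combinatorial isomorphism* is a bijection of points carrying one partition to the other. A configuration is *separable* if every algebraic isomorphism from it is induced by a combinatorial one.

By the classification of small schemes [Nom], a scheme on at most 7 points is one of the following: a scheme with at most two basic relations, the regular scheme of a group, a cyclotomic scheme over $\mathbb F_5$ or $\mathbb F_7$, or a direct or wreath product of two schemes on 2 or 3 points. We use two consequences of this list.

**Fact D.** Every scheme on at most 7 points is separable. A six-point scheme having an equivalence relation with three classes is one of the following:

- a direct or wreath product of the two-point scheme with a three-point scheme, where this equivalence is unique and its quotient is the three-point factor;
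- the regular scheme of $S_3$.

We now prove Theorem 4. Write $X'=f(X)$.

### 5.2 Removing matched fibers

Call two fibers *matched* if some relation is a bijection between them. This is an equivalence relation on fibers, preserved by $f$. Choose a representative $X_0$ of each class. For each $X$ in the class, choose a bijective relation $M_X:X_0\to X$, taking the identity for $X=X_0$.

Suppose $\varphi$ has been constructed on the representatives. Extend it by
$$\varphi_X=f(M_X)\circ\varphi_{X_0}\circ M_X^{-1}.$$
The map $M_X\times M_Y$ and its inverse carry relations to relations. So it carries the partition $\mathcal C[X_0,Y_0]$ onto $\mathcal C[X,Y]$. The same holds in $\mathcal C'$. Hence the extension is a combinatorial isomorphism.

**From now on, assume that no two distinct fibers are matched.**

### 5.3 Relations between distinct fibers

The *density* of $R\subseteq X\times Y$ is $|R|/(|X||Y|)$.

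**Lemma 11.** Let $X\ne Y$, and let $R\in\mathcal C[X,Y]$ have density at most $1/2$. As a bipartite graph, $R$ is one of:

1. a disjoint union of two or three equal complete bipartite graphs;
2. an 8-cycle;
3. the vertex–edge incidence graph of $K_4$;
4. a 12-cycle;
5. the incidence graph of the Fano plane.

*Proof.* Call two points *twins* if they have the same $R$-neighbourhood. Being twins is a relation, so the twin classes within a fiber have equal size. Contract them. If one side now has at most three vertices, every vertex on the other side has degree 1. The contracted graph is then a perfect matching, and $R$ has type 1.

Otherwise there were no twins, and we may assume $4\le|X|\le|Y|\le7$. Let $d\le|X|/2$ be the degree of the points of $Y$. Since $|X|$ divides $d|Y|$, unequal sizes force $(|X|,|Y|,d)=(4,6,2)$. The six neighbourhoods are distinct, so $R$ has type 3.

Now let $|X|=|Y|=n$. The fibers are unmatched, so $d\in\{2,3\}$.

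Suppose $d=2$. Lying in the same component is a relation, so $R$ consists of cycles of a common length $2l$, where $l\ge3$ and $l\mid n$. If $l$ were odd, the antipodal pairs would match $X$ with $Y$. Hence $R$ has type 2 or 4.

Suppose $d=3$, so $n\in\{6,7\}$. The complement of $R$ is basic. Otherwise it would contain a basic relation of valency 1, or one of valency 2 with $n=7$, and both have been excluded. The $X\times Y$ matrix $A$ of $R$ therefore satisfies
$$AA^{\mathsf T}A=\theta A+\beta J$$
for integers $\theta,\beta$, where $J$ is the all-ones matrix. Row sums give $27=3\theta+n\beta$.

Fix a row of $AA^{\mathsf T}$. Its off-diagonal entries lie in $\{0,1,2\}$ and sum to 6. Let $s$ of them equal 2. The corresponding diagonal entry of $(AA^{\mathsf T})^2$ is $15+2s=3\theta+3\beta$. So $s\in\{0,3\}$.

If $n=6$, five entries sum to 6, so $s=3$ and two entries are 0. The two corresponding points both have the complementary neighbourhood. They are twins, a contradiction.

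If $n=7$, then $s=3$ would give $\theta+\beta=7$ and $4\beta=6$. Hence $s=0$ in every row, and $AA^{\mathsf T}=2I+J$. This is type 5. ∎

The relation $f(R)$ has the same type as $R$, because $f$ preserves fiber sizes and the number of components. The list also shows:

$(*)$ Every basic relation between distinct fibers has density at least $1/3$. If its density is $1/2$ or $3/7$, its complement is basic.

Call two fibers *partners* if they are joined by a relation of type 2, 3 or 5.

**Lemma 12.**

- (a) On either side of type 5, and on the four-point side of type 3, the cell has exactly two basic relations.
- (b) On either side of type 2, and on the six-point side of type 3, let $\iota$ pair up the points with complementary neighbourhoods. Then $\iota$ is the only non-identity basic relation of valency 1 in the cell. In type 2, the cell has exactly three basic relations.
- (c) Every fiber has at most one partner.

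*Proof.* Let $X,Y$ be partners, in either order. Let $A$ be the $X\times Y$ matrix of the relation, let $\rho$ be its density, and put $N=A-\rho J$. For a basic matrix $B$ of $\mathcal C[Y]$, the product $NB$ lies in the span of $A$ and $J$ by $(*)$. It has zero row sums, so it is a multiple of $N$. Thus $B$ acts as a scalar on the row space of $N$.

(a) Here the row space consists of all vectors with sum zero. Hence $B$ is a combination of $I$ and $J$.

(b) The pairing $\iota$ is a relation of valency 1, so it is basic. The row space is spanned by the vectors $e_y-e_{\iota y}$. If $B\notin\{I,\iota\}$, the $y$-coordinate of $(e_y-e_{\iota y})B$ is zero. So the scalar is zero, and rows $y$ and $\iota y$ of $B$ coincide. Applying this to $B^{\mathsf T}$ shows the same for columns. Hence $B$ has even valency, which proves both claims.

(c) Suppose $X\ne Z$ are partners of $Y$. By (a) and (b), the size and cell of $Y$ determine the type, so both relations have the same type. Consider the family of neighbourhoods in $Y$ of the points of a partner.

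- In type 2, it consists of all four transversals of the two $\iota$-pairs.
- In type 3 with $|Y|=4$, it consists of all two-element subsets.
- In type 3 with $|Y|=6$, it consists of four transversals of the three $\iota$-pairs, any two differing in exactly two places. These form one of the two parity classes of transversals. Complementing the relation gives the other class.

So, after complementing if necessary, $X$ and $Z$ have the same family. Having the same neighbourhood is then a bijective relation between $X$ and $Z$, a contradiction.

In type 5, let $A$ and $B$ be the incidence matrices on $X\times Y$ and $Y\times Z$. Then
$$(AB)(AB)^{\mathsf T}=A(2I+J)A^{\mathsf T}=4I+11J.$$
Each row of $AB$ thus consists of nonnegative integers with sum 9 and sum of squares 15. The entries are constant on the basic relations of $\mathcal C[X,Z]$. By Lemma 11, these have valency 7, or valencies 3 and 4. The first case is impossible since $7\nmid9$. In the second, $3x+4y=9$ forces $(x,y)=(3,0)$, and the sum of squares is 27. This is a contradiction. ∎

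### 5.4 Three-point quotients

A *triad* is a quotient $X/E$, where $X$ is a fiber and the relation $E$ is an equivalence on $X$ with three classes. A *link* is a bijection $X/E\to Y/F$ of triads whose pullback to $X\times Y$ is a relation. Links are closed under composition and inversion. The map $f$ carries triads to triads and links to links, respecting composition.

**Lemma 13.** There are bijections $\varphi_X:X\to X'$ that induce $f$ on every cell and together carry every link $\ell$ to $f(\ell)$.

*Proof.* If a link from $X/E$ to itself fixes one class, its pullback meets $E$ in a nonempty relation. That relation is regular, so the link fixes every class. Hence the self-links of a triad form a group of order 1 or 3.

In each class of mutually linked triads choose one triad $\tau_0$. Choose a bijection $\psi_{\tau_0}:\tau_0\to f(\tau_0)$ that conjugates each self-link $\ell$ to $f(\ell)$. It exists because any two 3-cycles are conjugate. For each other triad $\tau$ in the class, choose a link $\ell_\tau:\tau_0\to\tau$ and put $\psi_\tau=f(\ell_\tau)\psi_{\tau_0}\ell_\tau^{-1}$.

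For any link $\ell:\tau\to\upsilon$, the map $\ell_\upsilon^{-1}\ell\ell_\tau$ is a self-link of $\tau_0$. Therefore
$$\psi_\upsilon\,\ell=f(\ell)\,\psi_\tau.\tag{6}$$

By Fact D, we can choose $\varphi_X$ inducing $f$ on $\mathcal C[X]$. Suppose $X$ has a triad $\tau$, so $|X|\in\{3,6\}$. The map induced by $\varphi_X$ on $\tau$ differs from $\psi_\tau$ by a permutation commuting with all self-links. That permutation preserves every basic relation of the three-point quotient scheme.

Such a permutation lifts to a permutation of $X$ preserving every basic relation of the cell. This is clear for $|X|=3$ and for the products in Fact D. For the regular scheme of $S_3$, it holds because $S_3$ acts as the full symmetric group on the cosets of a subgroup of order 2. So we may assume that $\varphi_X$ induces $\psi_\tau$.

Only the regular scheme of $S_3$ has further triads. They are linked to $\tau$, because the subgroups of order 2 are conjugate. Since $\varphi_X$ induces $f$ on these links, (6) shows that it induces $\psi_\upsilon$ on every triad $\upsilon$ of $X$. Now (6) proves the lemma. ∎

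### 5.5 Proof of Theorem 4

Start with the maps of Lemma 13. Modify them on each pair of partners $X,Y$, joined by $R$, as follows. These pairs are disjoint by Lemma 12(c).

- In types 2 and 5, replace $(\varphi_X,\varphi_Y)$ by any isomorphism of bipartite graphs from $R$ to $f(R)$ that takes $X$ to $X'$.
- In type 3, keep $\varphi_Y$ on the six-point side. It respects $\iota$, so it maps the four neighbourhoods to a parity class of transversals in $Y'$. Hence we can choose $\varphi_X$ so that $R$ maps to $f(R)$ or to its complement.

By Lemma 12(a) and (b), the new maps still induce $f$ on the cells. Only fibers of size 4 or 7 have been modified, and these have no triads. So links are still mapped as in Lemma 13. Let $\varphi$ be the union of the maps $\varphi_X$.

Let $X\ne Y$, and let $R\in\mathcal C[X,Y]$ have density at most $1/2$. We claim that $\varphi(R)$ is basic.

*Types 2, 3 and 5.* This holds by construction and $(*)$.

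*Type 1 with three components.* Here $R$ is the pullback of a link, so $\varphi(R)=f(R)$.

*Type 1 with two components.* The components define two-class equivalence relations on $X$ and on $Y$. The map $\varphi$ sends these to the corresponding equivalences for $f(R)$. So $\varphi(R)$ is $f(R)$ or its complement, and both are basic by $(*)$.

*Type 4.* The pairs at distance 2 in the cycle form a hexagon on $X$ and a hexagon on $Y$. These are relations, so $\varphi$ maps them to the hexagons of $f(R)$. Label both 12-cycles by $\mathbb Z_{12}$, with even labels on $X$ and $X'$, so that $\varphi_X$ is the identity.

The pairs at distance 3 form the pullback of a link. So $\varphi$ preserves them, and $\varphi_Y(y)\in\{y,y+6\}$ for every $y$. Since $\varphi_Y$ also preserves the hexagon, it is either $y\mapsto y$ or $y\mapsto y+6$. Thus $\varphi(R)$ is the distance-1 or the distance-5 relation of $f(R)$. Both have density $1/3$, so both are basic by $(*)$.

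This proves the claim. The partitions $\mathcal C[X,Y]$ and $\mathcal C'[X',Y']$ have equally many parts of density at most $1/2$, and each has at most one other part. So $\varphi$ maps the first onto the second. It also maps cells onto cells, so it is a combinatorial isomorphism. ∎

## 6. The algorithm for multiplicity at most seven

Fix $k\ge2$, and let $G$ be a coloured graph on $\Omega$ of multiplicity at most 7. Compute its stable 2-WL partition $\mathcal C$ of $\Omega^2$ and its stable $k$-WL partition $\mathcal X$ of $\Omega^k$.

For $x\in R\in\mathcal X$, let $\mathrm{pr}_{ij}(R)\in\mathcal C$ be the basic relation containing $(x_i,x_j)$, and put
$$p(R;R_1,\dots,R_k)=\bigl|\{y:x[i\to y]\in R_i\text{ for all }i\}\bigr|.$$
Neither depends on the choice of $x$.

The partition $\mathcal X$ is the coarsest stable refinement of the partition by atomic types. It also refines the finer partition given by the $\mathcal C$-classes of all pairs $(x_i,x_j)$. It is therefore the coarsest stable refinement of that partition too. **So the partition $\mathcal C$ alone determines $\mathcal X$.**

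Let $\Lambda$ be the group of permutations $g$ of the disjoint union $\mathcal X\sqcup\mathcal C$ that

- preserve $\mathcal X$ and $\mathcal C$;
- fix every diagonal basic relation of $\mathcal C$;
- commute with all maps $\mathrm{pr}_{ij}$;
- preserve the numbers $p$.

Such a permutation preserves the tuple of fibers in which a class lies. Colour the classes by these tuples. Then $\Lambda$ is the automorphism group of a structure of polynomial size, arity $k+1$ and multiplicity at most $7^k$. By Fact B, we can compute generators of $\Lambda$ in polynomial time.

For $g\in\Lambda$, define a graph $G^g$ on $\Omega$: for each $S\in\mathcal C$, give the pairs in $g(S)$ the colour that $S$ has in $G$.

**Lemma 14.**

- (a) $G^g\equiv_kG$ for all $g\in\Lambda$.
- (b) The set $\Lambda_0=\{g\in\Lambda:G^g\cong G\}$ is a subgroup.
- (c) Every graph $H\equiv_kG$ is isomorphic to some $G^g$.

*Proof.* (a) For $R\in\mathcal X$, the tuples of $g(R)$ have the same atomic type in $G^g$ as the tuples of $R$ have in $G$. Since $g$ preserves the numbers $p$, induction shows that their colours agree in every round. Fact A gives $G^g\equiv_kG$.

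(b) By this colour correspondence, a permutation $\pi$ of $\Omega$ is an isomorphism $G\to G^g$ if and only if $\pi(R)=g(R)$ for all $R\in\mathcal X$. So $\Lambda_0$ consists of those $g$ whose action on $\mathcal X$ is induced by a permutation of $\Omega$. These form a subgroup.

(c) Matching equal 2-WL colours gives an algebraic isomorphism $f$ from $\mathcal C$ to the 2-WL partition of $H$. By Theorem 4, we can rename the vertices of $H$ so that this partition is $\mathcal C$ itself and $f$ fixes every fiber. The $k$-WL partition of $H$ is then $\mathcal X$.

Matching equal $k$-WL colours gives a permutation of $\mathcal X$. Stable colours determine the numbers $p$ and the 2-WL colours of all coordinate pairs. Hence this permutation and $f$ together form an element $g\in\Lambda$, and $H=G^g$. ∎

By Lemma 14, $k$-WL identifies $G$ if and only if $\Lambda_0=\Lambda$. This holds if and only if $G^g\cong G$ for every generator $g$ of $\Lambda$. Each such test takes polynomial time by Fact B. If a test fails, $G^g$ is an explicit equivalent, non-isomorphic graph.

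Thus $\mathrm{ID}_k(7)$ is in P. Together with Section 4.4 and membership in coNP, this proves Theorem 2. ∎

## 7. What remains open

For $k=2$, our results leave the multiplicities $8\le m\le63$ undecided. We also do not know whether the exponent $1/2$ in Theorem 1 can be raised to 1. The loss comes from the conflict gadget, which has $\Theta(K^2)$ vertices.
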